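\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\tri}{\null\hfill$\triangle$}
\DeclareMathOperator{\Spec}{Spec}
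\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Toric singularities of spaces of logarithmic maps to a target of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every toric singularity appears on the stack of prestable logarithmic maps to $[\bA^2/\mathbb{G}_m^2]$.
This answers a question of Corrigan, Nabijou, and Simms.
Every toric singularity also appears at a logarithmically smooth point of a space of stable logarithmic maps to $\bP^2$.
Finally, we determine the triples $(\rho,g,n)$ for which all toric monoids of rank $\rho$ arise from curves of genus at most $g$ in a target of rank $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a simple normal crossings pair $(X|D)$ over $\bC$, Gross--Siebert \cite{gs}, Chen \cite{chen}, and Abramovich--Chen \cite{ac} constructed a moduli stack $\Log(X|D)$ of stable logarithmic maps.
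Abramovich and Wise \cite{aw} described its obstruction theory relative to the stack $\Log(\cA_{X|D})$ of prestable logarithmic maps to the Artin fan, and showed that the latter stack is logarithmically smooth.
The singularities of $\Log(\cA_{X|D})$ are therefore toric.
They are called the \emph{virtual singularities} of $\Log(X|D)$.

The Artin fan is covered by powers of $\cA \coloneqq [\bA^1/\mathbb{G}_m]$.
The local models of $\Log(\cA^n)$ are the varieties $\Spec\bC[P_\tau]$, where $\tau$ is a tropical type of map to the orthant $\bR^n_+$ and $P_\tau$ is its tropical monoid.
We call $n$ the \emph{target rank}.
Corrigan, Nabijou, and Simms proved in \cite{cns} that every toric monoid has the form $P_\tau$, which is a toric counterpart of the universality theorems of Mn\"ev \cite{mnev} and Vakil \cite{vakil}.
Their types have genus $0$, and their target rank is the number of relations in a suitable presentation of the monoid.
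They also showed that target rank $1$ produces every monoid of rank $2$, but not the cone over a $k$-gon for $k\geq7$.
They left the following question open.

\medskip
\noindent
{\bf Question C, \cite{cns}.}
{\it Is there a single $n$ such that every toric monoid is the tropical monoid of some tropical type of map to $\bR^n_+$?}
\medskip

\noindent
The answer is yes, and the least such $n$ is $2$:

\begin{theorem}
\label{thm:rank_two}
Let $P$ be a toric monoid of rank $\rho$ with $N$ extremal rays.
Then $P \simeq P_\tau$ for a representable tropical type $\tau$ of map to $\bR^2_+$, of genus at most $2\rho N$.
In particular, every toric singularity appears on $\Log(\cA^2)$.
\end{theorem}

A map to $\cA^2$ need not come from a map to a given surface, and when it does, obstructions may hide the toric singularity.
Our second result shows that both difficulties can be avoided on $\bP^2$.
Denote by $\Log_d$ the stack of basic stable logarithmic maps to $\bP^2$, relative to the three coordinate lines, of degree $d$ and genus $\binom{d-1}2$, with $d$ marked points of contact order $1$ for each line.

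\begin{theorem}
\label{thm:plane}
Let $P$ be a toric monoid.
For every sufficiently large $d$, there is a point in the closure of the locus of smooth plane curves at which $\Log_d$ is logarithmically smooth, with characteristic monoid $P$.
Near this point, $\Log_d$ is \'etale-locally the product of $\Spec\bC[P]$ with an affine space.
\end{theorem}

\noindent
All of these singularities lie arbitrarily close to one explicit point $p_d \in \Log_d$.
When $d=3$, the local model at this point is the following determinantal variety (see Example~\ref{ex:cubic}):
\begin{align*}
\left\{
\rk\begin{pmatrix} a_1 & a_2 & a_3 \\ b_1 & b_2 & b_3 \end{pmatrix} \leq 1
\right\}
\times \bA^5.
\end{align*}

The genus is unbounded in both theorems.
Our third result shows that this is unavoidable, and settles the version of Question C in which the genus and the rank of the monoid are prescribed.

\begin{theorem}
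\label{thm:classification}
Fix $n\geq1$, $\rho\geq0$, and $g \in \bZ_{\geq0}\cup\{\infty\}$.
The following are equivalent:
\begin{enumerate}
\item Every toric monoid of rank $\rho$ is isomorphic to $P_\tau$, for some tropical type $\tau$ of map to $\bR^n_+$ of genus at most $g$.
\item Either $\rho \leq \max\{n,2\}$, or else $n\geq2$ and $g=\infty$.
\end{enumerate}
\end{theorem}

The paper is arranged as follows.
\begin{enumerate}
\item[\bf\S\ref{s:rank_two}:]
We recall the definition of $P_\tau$ and prove Thm.~\ref{thm:rank_two}.
As in Mn\"ev's theorem, we break a system of equations into single operations and carry out each one by a von Staudt construction.

\medskip
\item[\bf\S\ref{s:plane}:]
We prove Thm.~\ref{thm:plane}.
The tropical curves must now be balanced, and we find them among the degenerate honeycombs of Knutson and Tao \cite{kt}.

\medskip
\item[\bf\S\ref{s:bounded}:]
We prove Thm.~\ref{thm:classification}.
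Along the way, we show that the linear dependence on $N$ in Thm.~\ref{thm:rank_two} cannot be improved, and that the $7$-gon in \cite{cns} can be replaced by the pentagon.
We conclude that $\Log(\cA_{X|D})$ exhibits every toric monoid exactly when $D$ is singular.
\end{enumerate}

\section{Construction of tropical types of target rank two}
\label{s:rank_two}

In this section, we will answer Question C.
The construction is short because the slopes at a vertex of a tropical type need not sum to zero.
The presentations that we introduce here will be used again in \S\ref{s:plane}, where we lose this freedom.

\begin{proof}[Proof of Thm.~\ref{thm:rank_two}]
Lemma~\ref{lem:presentation} provides a presentation $(G,R)$ of $P$ with $\#R \leq \rho N$.
Lemma~\ref{lem:tau_GR} turns it into a representable type of map to $\bR^2_+$, with monoid $P$ and genus $2\#R$.
The last assertion follows from the proposition of \cite{cns} quoted in \S\ref{ss:types}.
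\end{proof}

\subsection{Definition of $P_\tau$}
\label{ss:types}

\begin{definition}
A \emph{toric monoid} is a monoid of the form $P = P_\bR \cap P^\gp$, where $P^\gp$ is a lattice and $P_\bR \subset P^\gp\otimes\bR$ is a strictly convex rational polyhedral cone of full dimension.
The \emph{rank} of $P$ is the rank of $P^\gp$, and the \emph{rays} of $P$ are the extremal rays of $P_\bR$.
We set $\sigma_P \coloneqq \Hom(P,\bR_{\geq0})$.
This cone, together with its set $\Hom(P,\bN)$ of lattice points, determines $P$.
Isomorphisms of cones are always required to induce bijections on lattice points.

A finite subset $G \subset P$ \emph{spans} $P$ if it generates $P^\gp$ as a group and $P_\bR$ as a cone.
\tri
\end{definition}

\noindent
If $G$ spans $P$, then a homomorphism $P^\gp \to \bR$ is nonnegative on $P$, resp.\ integral on $P$, if and only if it is so on $G$.

The next definition is taken from \cite[\S\S1.2--1.4]{cns}.
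We suppress the legs and the multidegrees, since neither enters the definition of $P_\tau$.

\begin{definition}
\label{def:type}
A \emph{tropical type $\tau$ of map to $\bR^n_+$} consists of:
\begin{itemize}
\item a finite connected graph $\Gamma$, with a label $g_v \in \bZ_{\geq0}$ on each vertex;
\item subsets $I(v), I(e) \subset \{1,\ldots,n\}$ for the vertices and edges, with $I(v) \subset I(e)$ whenever $v$ is an endpoint of $e$;
\item a \emph{slope} $m_e \in \bZ^{I(e)} \subset \bZ^n$ for each oriented edge, which changes sign with the orientation.
\end{itemize}
The \emph{genus} of $\tau$ is $b_1(\Gamma) + \sum_v g_v$.
Denote by $V_\tau$ the vector space of collections of \emph{positions} $f(v) \in \bR^{I(v)} \subset \bR^n$ and \emph{lengths} $\ell_e \in \bR$ that satisfy
\begin{align}
\label{eq:edge}
f(v') - f(v) = \ell_e\, m_e
\qquad
\text{for every edge $e$, oriented from $v$ to $v'$.}
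\end{align}
The \emph{coordinates} of $\tau$ are the linear forms $\ell_e$ and $f(v)_i$, $i \in I(v)$.
Let $\sigma_\tau \subset V_\tau$ be the cone on which all coordinates are nonnegative; its lattice points are those with integer coordinates.
The \emph{tropical monoid} $P_\tau$ is the toric monoid with $\sigma_{P_\tau} = \sigma_\tau$.

We call $\tau$ \emph{representable} if $I(e) = I(v)\cup I(v')$ for every edge $e$ from $v$ to $v'$, and all coordinates are positive at some point of $\sigma_\tau$.
\tri
\end{definition}

\noindent
A type of map to $\bR^n_+$ is also a type of map to $\bR^{n'}_+$ for $n' \geq n$, with the same monoid.

\medskip
\noindent
{\bf Proposition, \cite[\S1.5]{cns}.}
{\it If $\tau$ is a representable type of map to $\bR^n_+$, then there is a logarithmic map to $\cA^n$ of type $\tau$, and $\Log(\cA^n)$ has singularity type $\Spec\bC[P_\tau]$ near this map.}
\medskip

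Types that are not representable produce no additional monoids:

\begin{lemma}
\label{lem:representable}
For every type $\tau$ there is a representable type $\tau'$ with $P_{\tau'} \simeq P_\tau$, obtained by contracting edges, shrinking the sets $I(v)$ and $I(e)$, and setting the labels $g_v$ to zero.
In particular, the genus of $\tau'$ is at most that of $\tau$.
\end{lemma}

\begin{proof}
Remove $i$ from $I(v)$ whenever $f(v)_i$ vanishes identically on $\sigma_\tau$.
If $\ell_e$ vanishes identically on $\sigma_\tau$, then by \eqref{eq:edge} the endpoints of $e$ now carry the same set, and we contract $e$.
For each remaining edge, \eqref{eq:edge} shows that $m_e$ is supported on $I(v)\cup I(v')$, and we take this union to be $I(e)$.
These operations do not change the cone or its lattice points.
Each remaining coordinate is positive somewhere on the cone, so all of them are positive at a suitable sum of points.
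\end{proof}

We will build types by prescribing positions and lengths with values in $P$.

\begin{definition}
A \emph{$P$-valued map to $\bR^n_+$} is a finite connected graph with slopes $m_e \in \bZ^n$, positions $f(v) \in P^n$, and lengths $\ell_e \in P\setminus\{0\}$, such that \eqref{eq:edge} holds in $(P^\gp)^n$.
Its \emph{labels} are the elements $\ell_e$ and $f(v)_i$ of $P$.
Its \emph{type} is given by $g_v \coloneqq 0$, $I(v) \coloneqq \{i \mid f(v)_i \neq 0\}$, and $I(e) \coloneqq I(v)\cup I(v')$.
\tri
\end{definition}

\begin{lemma}
\label{lem:recognition}
Let $\tau$ be the type of a $P$-valued map whose labels span $P$, and suppose $\dim V_\tau \leq \rk P$.
Then $\tau$ is representable and $P_\tau \simeq P$.
\end{lemma}

\begin{proof}
Evaluation on the labels defines a linear map $\Hom(P^\gp,\bR) \to V_\tau$.
It is injective because the labels span $P$, so it is bijective by the hypothesis on dimensions.
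Again because the labels span $P$, it restricts to an isomorphism of cones $\sigma_P \to \sigma_\tau$.
An interior point of $\sigma_P$ is positive on $P\setminus\{0\}$, so $\tau$ is representable.
\end{proof}

\subsection{Construction of the type associated to a presentation}

\begin{definition}
\label{def:presentation}
By a \emph{presentation} of a toric monoid $P$, we will mean a pair $(G,R)$ with these properties:
\begin{itemize}
\item $G \subset P\setminus\{0\}$ is a finite set that spans $P$.
\item $R$ is a finite set of triples $(a,b,k) \in G\times G\times\bZ_{\geq1}$ with $a+kb \in G$.
\item Every function $x\colon G \to \bR$ that satisfies
\begin{align}
\label{eq:relations}
x(a+kb) = x(a) + k\,x(b) \qquad \forall\: (a,b,k) \in R
\end{align}
extends to a homomorphism $P^\gp \to \bR$.
\tri
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:presentation}
A toric monoid $P$ of rank $\rho$ with $N$ rays has a presentation with $\#R \leq \rho N$.
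It also has a presentation in which every triple has $k=1$.
\end{lemma}

\begin{proof}
If $\rho = 0$, take $G = R = \emptyset$.
Otherwise, choose a basis $b_1,\ldots,b_\rho$ of $P^\gp$ contained in $P$.
(Extend a primitive interior vector $b_1$ to a basis, and add a large multiple of $b_1$ to the other members.)

Let $q = \sum_i c_ib_i$ be the primitive generator of a ray.
Since $P_\bR$ is strictly convex, some $c_j$ is positive.
We evaluate each side of the identity
\begin{align*}
q + \sum_{c_i<0} |c_i|\,b_i
\;=\;
b_j + (c_j-1)\,b_j + \sum_{c_i>0,\; i\neq j} c_i\,b_i
\end{align*}
from left to right, skipping the term $(c_j-1)b_j$ if it is zero.
This gives two chains of nonzero elements of $P$, which start at $q$ resp.\ $b_j$ and have the same last element.
Together they take at most $\rho$ steps, each of the form $a \mapsto a+kb_i$.
Do this for every ray.
Let $G$ consist of the $b_i$ and the members of the chains, and let $R$ consist of the steps $(a,b_i,k)$.
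Then $G$ spans $P$, and $\#R \leq \rho N$.

Suppose that $x$ satisfies \eqref{eq:relations}.
After subtracting a homomorphism, we may assume $x(b_i)=0$ for all $i$.
Then $x$ is constant along each chain.
It therefore vanishes on the chain that starts at $b_j$, and hence on the chain that starts at $q$.
So $x=0$, and $(G,R)$ is a presentation.

For the second assertion, replace each step $a \mapsto a+kb_i$ by $k$ steps that add $b_i$.
\end{proof}

\begin{definition}
Given a presentation $(G,R)$ of $P$, we define a $P$-valued map to $\bR^2_+$, and denote its type by $\tau(G,R)$.
The vertices are:
\begin{itemize}
\item a vertex $o$ at position $(0,0)$;
\item for each $a \in G$, vertices $u_a$ at $(a,0)$ and $u_a'$ at $(0,a)$;
\item for each $r = (a,b,k) \in R$, a vertex $w_r$ at $(a,b)$.
\end{itemize}
There are two edges for each $a \in G$ and three edges for each $r = (a,b,k) \in R$:
\begin{align*}
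\begin{array}{l|cc|ccc}
\text{edge} & o \to u_a & u_a \to u_a' & u_a \to w_r & u_b' \to w_r & w_r \to u_{a+kb} \\
\hline
\text{slope} & (1,0) & (-1,1) & (0,1) & (1,0) & (k,-1) \\
\text{length} & a & a & b & a & b
\end{array}
\end{align*}
Each column satisfies \eqref{eq:edge}.
\tri
\end{definition}

\begin{lemma}
\label{lem:tau_GR}
The type $\tau = \tau(G,R)$ is representable, has genus $2\#R$, and satisfies $P_\tau \simeq P$.
\end{lemma}

\begin{proof}
The graph is connected, with $1+2\#G+\#R$ vertices and $2\#G+3\#R$ edges, so the genus is $2\#R$.
The labels include $G$, so by Lemma~\ref{lem:recognition} it remains to bound $\dim V_\tau$.

Fix a point of $V_\tau$, and write $f(u_a) = (x(a),0)$.
Since $u_a'$ lies on the second axis, the edge $u_a \to u_a'$ forces $f(u_a') = (0,x(a))$.
For $r = (a,b,k)$, the vertical and horizontal edges at $w_r$ force $f(w_r) = (x(a),x(b))$.
The third edge at $w_r$ then has length $x(b)$, and it gives $x(a+kb) = x(a)+kx(b)$.
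Hence $x$ extends to a homomorphism $P^\gp \to \bR$.
The function $x$ determines all positions, and therefore all lengths, since no slope is zero.
This shows $\dim V_\tau \leq \rk P$.
\end{proof}

\begin{example}
\label{ex:pentagon}
Let $P \subset \bZ^3$ be the cone over a pentagon, with rays
\begin{align*}
a_1 = (1,0,1), \quad a_2 = (1,1,1), \quad a_3 = (0,1,1), \quad a_4 = (-1,0,1), \quad a_5 = (0,-1,1).
\end{align*}
Set $c \coloneqq (0,0,1)$.
The five additions
\begin{align*}
s = c+c = a_1+a_4 = a_3+a_5,
\qquad
s' = a_1+a_3 = a_2+c
\end{align*}
form a presentation with $G = \{a_1,\ldots,a_5,c,s,s'\}$, since a solution of \eqref{eq:relations} is determined by its values on the basis $c,a_1,a_3$.
So $P$ arises in target rank $2$ and genus $10$.
We will see in Lemma~\ref{lem:rank_one} that it does not arise in target rank $1$.
\tri
\end{example}

\section{Construction of singular points of $\Log_d$ via honeycombs}
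\label{s:plane}

In this section, we will degenerate a smooth plane curve so that its tropicalization is a honeycomb.
The limit is a point $p_d \in \Log_d$ whose local model is governed by the cone $H_d$ of honeycombs up to translation, and most of our work goes into finding faces of this cone.
Knutson and Tao \cite{kt} already observed that polytopes of honeycombs with fixed integral boundary can have nonintegral vertices, and De Loera and McAllister \cite{dm} found unbounded denominators in the closely related Gelfand--Tsetlin polytopes.

\begin{proof}[Proof of Thm.~\ref{thm:plane}]
In Lemma~\ref{lem:p_d} we construct a point $p_d$ of a certain tropical type $\tau_d$, as a limit of smooth plane curves.
Its characteristic monoid is $P_{\tau_d}$, by the definition of basicness \cite[Construction 1.16 and Def.\ 1.20]{gs}.
By Lemma~\ref{lem:unobstructed}, $\Log_d$ is logarithmically smooth at $p_d$.
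Kato's structure theorem \cite[Thm.\ 3.5]{kato} now gives a connected \'etale neighborhood $U$ of $p_d$ and a strict smooth morphism
\begin{align*}
U \to \Spec\bC[P_{\tau_d}]
\end{align*}
that sends $p_d$ to the torus-fixed point.
In particular $U$ is normal, hence irreducible, so the smooth plane curves form a dense open subset of $U$.
The image of $U$ is open and contains the fixed point, so it meets every torus orbit.

By Lemmas~\ref{lem:faces} and \ref{lem:tau_d}, the cone $\sigma_{\tau_d} \simeq H_d\times\bR_{\geq0}^2$ has a face isomorphic to $\sigma_P$ once $d$ is large.
The corresponding orbit has characteristic monoid $P$, and it has a neighborhood which is the product of $\Spec\bC[P]$ with a torus.
Any closed point of $U$ over this orbit has the required properties.
\end{proof}

\subsection{Definition of the honeycomb cone $H_d$}

Let $\Delta_d \subset \bR^2$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$, and set
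\begin{align*}
u_1 \coloneqq (1,0), \qquad u_2 \coloneqq (-1,1), \qquad u_3 \coloneqq (0,-1).
\end{align*}
We call the lattice lines in these directions \emph{horizontal}, \emph{diagonal}, and \emph{vertical}, and we orient them by $u_1$, $u_2$, and $u_3$.
They cut $\Delta_d$ into the triangles
\begin{align*}
T_{ij}^+ &\coloneqq \operatorname{conv}\{(i,j),(i+1,j),(i,j+1)\}, && i,j\geq0,\; i+j \leq d-1, \\
T_{ij}^- &\coloneqq \operatorname{conv}\{(i+1,j),(i,j+1),(i+1,j+1)\}, && i,j\geq0,\; i+j\leq d-2.
\end{align*}
Denote by $E_d$ the set of edges of this triangulation that are not contained in $\partial\Delta_d$.

\begin{definition}
Let $\Gamma_d$ be the dual graph of the triangulation.
It has a vertex for each triangle, an edge for each element of $E_d$, and a leg for each edge in $\partial\Delta_d$.
The slope with which we leave a triangle through one of its sides is the primitive inward normal to that side.
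Explicitly:
\begin{align}
\label{eq:slopes}
\begin{array}{l|ccc}
\text{edge} & T_{ij}^+ \to T_{ij}^- & T_{ij}^- \to T_{i+1,j}^+ & T_{ij}^- \to T_{i,j+1}^+ \\
\hline
\text{slope} & (-1,-1) & (-1,0) & (0,-1)
\end{array}
\end{align}
There are $d$ legs of each of the slopes $(1,0)$, $(0,1)$, $(-1,-1)$.
A \emph{honeycomb} is a collection of positions $f(T) = (\xi(T),\eta(T)) \in \bR^2$ and lengths $\ell \in \bR_{\geq0}^{E_d}$ that satisfies \eqref{eq:edge}.
\tri
\end{definition}

\noindent
Up to a linear change of coordinates, this is the definition in \cite{kt}.

\begin{definition}
For $\ell \in \bR^{E_d}$ and an interior lattice point $a$ of $\Delta_d$, define the \emph{jumps} of $\ell$ at $a$ by
\begin{align*}
\delta_s(a) \coloneqq \ell_{[a,a+u_s]} - \ell_{[a-u_s,a]}, \qquad s = 1,2,3.
\end{align*}
The \emph{honeycomb cone} is
\begin{align*}
H_d \coloneqq \bigl\{\ell \in \bR_{\geq0}^{E_d} \:\big|\: \delta_1(a) = \delta_2(a) = \delta_3(a) \text{ for every interior lattice point } a\bigr\},
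\end{align*}
and its lattice points are $H_d \cap \bZ^{E_d}$.
\tri
\end{definition}

The homology of $\Gamma_d$ is generated by the hexagons around the interior lattice points.
After a rotation by a right angle, the condition that the hexagon around $a$ closes up reads $\sum_s \delta_s(a)u_s = 0$.
Up to scale, the only relation among the $u_s$ is $u_1+u_2+u_3=0$.
Therefore $H_d$ is exactly the set of length vectors of honeycombs, and a honeycomb is determined up to translation by its lengths.

\subsection{Every cone is a face of $H_d$}

We think of a point of $H_d$ as assigning a weight to each segment of each line.
At a point where only two lines carry weight, both weights pass through unchanged.
(This is dual to the ``elision'' of crossings in \cite{kt}.)
We can therefore draw a system of linear equations without worrying about planarity.

\begin{lemma}
\label{lem:faces}
For every toric monoid $P$ and all sufficiently large $d$, the cone $H_d$ has a face isomorphic to $\sigma_P$.
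\end{lemma}

\begin{proof}
The case $P=0$ is trivial, so assume $P \neq 0$.

\medskip
\noindent
{\bf Step 1:}
{\it $\sigma_P$ is the cone of nonnegative solutions of a system of the following kind.
Each variable is called either positive or negative, and each occurs in some equation.
Each equation sets a nonempty sum of distinct positive variables equal to a negative variable.}

\medskip
\noindent
This is a variant of the bipartite presentations in \cite{cns}.
By Lemma~\ref{lem:presentation}, choose a presentation $(G,R)$ in which $k=1$ throughout.
For each $a \in G$, introduce a negative variable $x_a$ and positive variables $x_a'$, $x_a''$.
Impose
\begin{align*}
x_a' = x_a, \quad x_a'' = x_a \quad \forall\: a \in G,
\qquad\qquad
x_a' + x_b'' = x_{a+b} \quad \forall\: (a,b,1) \in R.
\end{align*}
By Def.~\ref{def:presentation}, the nonnegative solutions form the cone $\sigma_P$, and the integral ones among them are its lattice points.

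\medskip
\noindent
{\bf Step 2:}
{\it We encode this system in a finite set $S \subset \bZ^2$ of signed points.}

\medskip
\noindent
Number the equations $1,\ldots,s$.
Number the occurrences of variables $1,\ldots,m$, going through the equations in order and reading each from left to right.
Let $r(k)$ be the equation containing the $k$-th occurrence.
A \emph{link} is a pair $k<l$ of consecutive occurrences of the same variable; for a link we have $r(k)<r(l)$.

Choose integers $X_1 < \cdots < X_m$ and $Y_1,\ldots,Y_s$ with $Y_r - Y_{r+1} > X_m - X_1$ for all $r<s$, such that the numbers
\begin{align}
\label{eq:generic}
Y_r \quad (1\leq r\leq s),
\qquad\qquad
X_l - X_k + Y_{r(l)} \quad (1 \leq k,l\leq m,\; k\neq l)
\end{align}
are pairwise distinct.
This is possible because the inequalities define a nonempty open cone, and the expressions \eqref{eq:generic} are pairwise distinct linear forms in $(X,Y)$.

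Set $a_k \coloneqq (X_k,Y_{r(k)})$, and give this point the sign of the corresponding variable.
For a link $k<l$, our inequalities imply $a_l - a_k = \alpha u_3 - \beta u_2$ with $\alpha,\beta \in \bZ_{>0}$.
Define
\begin{align}
\label{eq:link}
b_{kl} \coloneqq
\begin{cases}
a_k + \alpha u_3 = a_l + \beta u_2, & \text{if the variable is positive}, \\
a_k - \beta u_2 = a_l - \alpha u_3, & \text{if the variable is negative},
\end{cases}
\end{align}
and give $b_{kl}$ the sign opposite to that of the variable.
Let $S$ consist of the points $a_k$ and $b_{kl}$, and denote the sign of $a \in S$ by $\eps(a)$.
Let $\cL$ be the set of horizontal, diagonal, and vertical lines that meet $S$.

\medskip
\noindent
{\bf Step 3:}
{\it The points lying on three lines of $\cL$ are exactly the points of $S$.
For $L \in \cL$, the set $L\cap S$ is one of the following:
\begin{enumerate}
\item[(i)] a single point;
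\item[(ii)] a pair $\{a_k,b_{kl}\}$ or $\{a_l,b_{kl}\}$, with $L$ vertical or diagonal;
\item[(iii)] the set $\{a_k \mid r(k) = r\}$ for some $r$, with $L$ horizontal.
\end{enumerate}
All sets listed in (ii) and (iii) occur.
They contain points of both signs, and the positive points precede the negative ones along $L$.}

\medskip
\noindent
Denote by $\mathsf V_k$ and $\mathsf D_k$ the vertical and diagonal lines through $a_k$.
By \eqref{eq:link}, $b_{kl}$ is $\mathsf V_k\cap\mathsf D_l$ for a positive variable and $\mathsf V_l\cap\mathsf D_k$ for a negative one.
So the $\mathsf V_k$ and $\mathsf D_k$ are the only vertical and diagonal members of $\cL$.

The point $\mathsf V_k\cap\mathsf D_l$ has height $X_l - X_k + Y_{r(l)}$.
By \eqref{eq:generic}, for $k \neq l$ it is different from $a_k$, so the $\mathsf D_k$ are pairwise distinct, as are the $\mathsf V_k$.
Again by \eqref{eq:generic}, for $k\neq l$ it lies on a horizontal member of $\cL$ only if it is itself one of the points \eqref{eq:link}.
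This proves the first assertion.
It also shows that a horizontal member of $\cL$ is of kind (i) or (iii).

An occurrence is the first member of at most one link and the second member of at most one link.
One of these two roles uses its vertical line, and the other uses its diagonal line.
Hence $\mathsf V_k$ and $\mathsf D_k$ are of kind (i) or (ii).
The assertion about order follows from \eqref{eq:link} in case (ii), and from our numbering of the occurrences in case (iii).

\medskip
\noindent
{\bf Step 4:}
{\it We construct the face.}

\medskip
\noindent
For large $d$, we can translate $S$ into the interior of $\Delta_d$ by a lattice vector.
For $L \in \cL$, form a closed segment $\overline L$ from $L\cap\Delta_d$ as follows.
Delete the part before the first point of $S$ if that point is positive, and delete the part after the last point of $S$ if that point is negative.
Let $\Phi$ be the face of $H_d$ on which $\ell_e=0$ for every $e \in E_d$ not contained in any $\overline L$.

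Fix $\ell \in \Phi$.
At an interior lattice point outside $S$, one of the three lines does not belong to $\cL$, so all three jumps vanish.
At $a \in S$, write the common jump as $\eps(a)x(a)$.
If $L$ is of kind (i), with $L\cap S = \{a\}$, then $\ell$ equals $x(a)$ along $\overline L$.
If $L$ is of kind (ii) or (iii), then $\ell$ vanishes before the first point of $S$ and after the last one, so
\begin{align}
\label{eq:line}
\sum_{a \in L\cap S} \eps(a)x(a) = 0.
\end{align}
In this case the values of $\ell$ along $\overline L$ are the partial sums of \eqref{eq:line}.
Thus $x$ determines $\ell$, by integral linear formulas.
The vertical line through $a \in S$ is of kind (i) or (ii), so $x(a)$ is one of the values of $\ell$.
Hence $x$ is nonnegative, and it is integral if $\ell$ is.

Conversely, suppose that $x\colon S \to \bR_{\geq0}$ satisfies \eqref{eq:line} for all lines of kinds (ii) and (iii), and define $\ell$ by the same formulas.
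The three jumps of $\ell$ agree at every interior lattice point.
The partial sums of \eqref{eq:line} are nonnegative, because the positive points come first and the total is zero.
So $\ell$ lies in $\Phi$.

We have identified $\Phi$ with the cone of nonnegative solutions of \eqref{eq:line}.
The lines of kind (ii) impose $x(a_k) = x(b_{kl}) = x(a_l)$ for every link, which leaves one unknown for each variable.
The lines of kind (iii) then impose the equations of Step 1.
Therefore $\Phi \simeq \sigma_P$.
\end{proof}

\subsection{Construction of the point $p_d$}

Let $\Sigma$ be the fan of $\bP^2$, with rays spanned by $(1,0)$, $(0,1)$, $(-1,-1)$.
The type of a map to $\bP^2$ records how the tropical curve crosses the rays of $\Sigma$.
We place the honeycomb so that these crossings impose no condition on its lengths.

\begin{definition}
Subdivide each of the $d$ legs of $\Gamma_d$ of slope $(-1,-1)$ by a new vertex.
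Assign the cone $\bR^2_+ \in \Sigma$ to the vertices of $\Gamma_d$ and to all bounded edges, and assign the ray $\bR_{\geq0}(1,0)$ to the new vertices.
We denote the resulting type by $\tau_d$.
After we forget the legs, it is a type of map to $\bR^2_+$ in the sense of Def.~\ref{def:type}.
\tri
\end{definition}

\begin{lemma}
\label{lem:tau_d}
Set $T' \coloneqq T^+_{0,d-1}$ and $T'' \coloneqq T^+_{d-1,0}$.
The functions $(\ell_e)_{e\in E_d}$, $\eta(T')$, and $(\xi-\eta)(T'')$ define an isomorphism $\sigma_{\tau_d} \simeq H_d\times\bR_{\geq0}^2$.
\end{lemma}

\begin{proof}
We first claim that on the vertices of any honeycomb, $\eta$ is minimized at $T'$ and $\xi-\eta$ is minimized at $T''$.
If $j \leq d-2$, then at least one of $T^-_{ij}$ and $T^-_{i-1,j}$ exists whenever $T^+_{ij}$ does.
By \eqref{eq:slopes}, moving to it from $T^+_{ij}$ does not increase $\eta$.
Neither does a move $T^-_{i'j} \to T^+_{i',j+1}$.
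Repeating these moves leads from any triangle to $T'$.
Similarly, $\xi-\eta$ does not increase when we move from $T^+_{ij}$ to $T^-_{ij}$ or $T^-_{i,j-1}$, or from $T^-_{ij'}$ to $T^+_{i+1,j'}$, and these moves lead to $T''$.
This proves the claim.

Suppose that $T$ carries a leg of slope $(-1,-1)$.
By \eqref{eq:edge}, the edge from $T$ to the new vertex has length $\eta(T)$, and the new vertex has position $\bigl((\xi-\eta)(T),0\bigr)$.
So $\sigma_{\tau_d}$ consists of the honeycombs with $\xi,\eta\geq0$ at every vertex, and with $\xi-\eta\geq0$ at the vertices that carry such a leg.
One of the latter is $T''$.
By the claim, these conditions are equivalent to $\eta(T')\geq0$ and $(\xi-\eta)(T'')\geq0$.
Given $\ell \in H_d$, a unique translate of the honeycomb realizes any prescribed values of these two quantities.
It is integral if and only if $\ell$ and the two values are integral.
\end{proof}

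The next construction is Viro's patchworking, carried out inside a toric degeneration as in Nishinou--Siebert \cite{ns}.
We write $\cT$ for logarithmic tangent bundles, relative to the base in the case of a family.

\begin{lemma}
\label{lem:p_d}
There is a point $p_d = [f\colon C \to \bP^2]$ of $\Log_d$ that has type $\tau_d$, is a limit of smooth plane curves, and has the property that $df\colon \cT_C \to f^*\cT_{\bP^2}$ is the inclusion of a subbundle.
\end{lemma}

\begin{proof}
{\bf Step 1:}
{\it We construct a toric degeneration $\cX \to \bA^1$ of $\bP^2$.}

\medskip
\noindent
Define
\begin{align*}
h(i,j) \coloneqq i^2+ij+j^2-3di-2dj,
\qquad
F \coloneqq \sum_{(i,j) \in \Delta_d\cap\bZ^2} t^{h(i,j)}x^iy^j.
\end{align*}
If $e \in E_d$ has endpoints $a,a'$, and the two adjacent triangles have third vertices $b,b'$, then $h(b)+h(b')-h(a)-h(a')=1$.
So $h$ induces our triangulation of $\Delta_d$, and the corner locus $Z$ of
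\begin{align*}
\psi(\xi,\eta) \coloneqq \min_{(i,j)} \bigl(h(i,j)+i\xi+j\eta\bigr)
\end{align*}
is an embedded honeycomb with all lengths equal to $1$.
Its vertex $T^+_{ij}$ lies at $(3d-2i-j-1,\,2d-i-2j-1)$, so $\eta(T') = (\xi-\eta)(T'') = 1$.
By the proof of Lemma~\ref{lem:tau_d}, all its vertices lie in the region $\xi>\eta>0$.
Hence $Z$ meets the rays of $\Sigma$ only at the $d$ lattice points where the legs of slope $(-1,-1)$ cross $\bR_{>0}(1,0)$.

Let $\sP$ be the common refinement of $\Sigma$ and the decomposition of $\bR^2$ into domains of linearity of $\psi$.
Its vertices are those of $Z$, the $d$ crossing points, and the origin.
They are all integral, and the recession fan of $\sP$ is $\Sigma$.
The closed cones over the cells of $\sP\times\{1\}$, together with their faces, form a fan that refines $\Sigma\times\bR_{\geq0}$.
We obtain a toric variety $\cX$ and a proper, logarithmically \'etale morphism $\cX \to \bP^2\times\bA^1$, which is an isomorphism over $t\neq0$.
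The central fiber $\cX_0$ is reduced, because the vertices of $\sP$ are integral.

A cell $\omega \in \sP$ gives an affine chart $U_\omega$, whose closed orbit $O_\omega \subset \cX_0$ has dimension $2-\dim\omega$.
These charts cover $\cX$.
Since $\omega$ has an integral vertex, there is a toric splitting $U_\omega = U_\omega'\times O_\omega$ in which $t$ depends only on the first factor.

\medskip
\noindent
{\bf Step 2:}
{\it $F$ defines a divisor $\cC \subset \cX$ which, with the restricted logarithmic structure, is a family of logarithmic curves near $t=0$.}

\medskip
\noindent
Given $\omega$, choose $(i,j)$ attaining the minimum in $\psi$ on all of $\omega$, and set $F_\omega \coloneqq F/(t^{h(i,j)}x^iy^j)$.
Every term of $F_\omega$ is regular on $U_\omega$.
A term is a unit if it attains the minimum on all of $\omega$, and otherwise it vanishes on $O_\omega$.
The functions $F_\omega$ therefore define an effective Cartier divisor $\cC$, and
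\begin{align}
\label{eq:initial}
F_\omega|_{O_\omega} =
\begin{cases}
1, & \omega \not\subset Z, \\
1+z_1+z_2, & \omega \text{ a trivalent vertex of } Z, \\
1+z_1, & \text{otherwise},
\end{cases}
\end{align}
where the $z_i$ belong to a basis of the character lattice of $O_\omega$.
The zero scheme of \eqref{eq:initial} is smooth in each case.
So the strict morphism $\cC\cap U_\omega \to U_\omega'$ is smooth along $\cC\cap O_\omega$.
It follows that $\cC \to \bA^1$ is logarithmically smooth near $\cC_0$, and that $\cC_0$ is a reduced curve.
The morphism is proper, and it is integral because the base has characteristic monoid $\bN$ or $0$.
By F.~Kato's structure theorem, quoted as \cite[Thm.\ 1.1]{gs}, it is a family of marked nodal curves.

\medskip
\noindent
{\bf Step 3:}
{\it We identify the central fiber.}

\medskip
\noindent
By \eqref{eq:initial}, $\cC_0$ has one rational component for each vertex of $\sP$ in $Z$.
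It has one point on $O_\omega$ for each $1$-cell $\omega \subset Z$, which is a node if $\omega$ is bounded and a marked point if not.
Since $\cC \to \cX$ is strict, the characteristic monoid of $\cC$ along $O_\omega$ is dual to the cone over $\omega$.
So the tropicalization of $\cC_0 \to \bP^2$ is the inclusion of the subdivided honeycomb $Z$, which has type $\tau_d$.

This map is stable.
Indeed, the trivalent components have three special points.
The component at a crossing point $(c,0)$ is given by $t^{-c}x+y=0$, so it maps onto the coordinate line $x=0$.
For $t\neq0$ near $0$, the fiber $\cC_t$ is a smooth plane curve of degree $d$ transverse to the coordinate lines.
After labeling the marked points over an \'etale neighborhood of $0\in\bA^1$, we thus have a stable logarithmic map with the discrete data of $\Log_d$.

Every stable logarithmic map is pulled back from a unique basic one over the same underlying scheme \cite[\S1.5]{gs}.
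We therefore get a morphism to $\Log_d$, and we define $p_d$ to be the image of $0$.
Finally, $\cC \subset \cX$ is a strict closed immersion of logarithmically smooth families, so $\cT_{\cC}$ is a subbundle of $\cT_{\cX}|_{\cC} = f^*\cT_{\bP^2}$.
Passing to the basic structure does not change these bundles.
\end{proof}

\subsection{The stack $\Log_d$ is logarithmically smooth at $p_d$}

The obstruction space relative to the stack of maps to the Artin fan is $H^1(C,f^*\cT_{\bP^2})$, which is nonzero for $d\geq3$.
We instead let the curve vary, and use a logarithmic form of the classical normal bundle argument for Severi varieties (see \cite{harris}).

\begin{lemma}
\label{lem:unobstructed}
$\Log_d$ is logarithmically smooth on the open locus where $df$ is the inclusion of a subbundle.
\end{lemma}

\begin{proof}
Let $f\colon C \to \bP^2$ be a closed point of this locus, with marked points $x_1,\ldots,x_{3d}$, and let $\cN$ be the cokernel of $df$.
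The bundle $\cT_{\bP^2}$ is trivial of rank $2$, so $\cN \simeq \cT_C^{-1} = \omega_C(\sum x_i)$.
By Serre duality, $H^1(C,\cN)$ is dual to $H^0(C,\cO_C(-\sum x_i))$, which vanishes because $C$ is reduced and connected.
Hence the map
\begin{align}
\label{eq:onto}
df\colon H^1(C,\cT_C) \to H^1(C,f^*\cT_{\bP^2})
\end{align}
is surjective.

Logarithmic smoothness is equivalent to smoothness over Olsson's stack of logarithmic structures \cite{olsson}.
It can therefore be tested on strict extensions $B \subset B'$ of local Artinian logarithmic schemes with residue field $\bC$ and ideal $J \simeq \bC$.
We must show that a stable logarithmic map over $B$ that deforms $f$ extends over $B'$.

We use the deformation theory in \cite[Props.\ 3.9 and 3.14]{kato}.
The source curve extends over $B'$, since $H^2(C,\cT_C)=0$, and its extensions form a torsor under $H^1(C,\cT_C)\otimes J$.
Given one of them, the map extends locally because the target is logarithmically smooth.
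The differences between the local extensions define an obstruction class in $H^1(C,f^*\cT_{\bP^2})\otimes J$.
Regluing the curve by a cocycle $\theta$ changes this class by $\pm df(\theta)$.
Since \eqref{eq:onto} is surjective, the obstruction vanishes for some extension of the curve.
\end{proof}

\begin{example}
\label{ex:cubic}
For $d=3$ there are nine edges in $E_3$ and one interior lattice point.
The six edges at this point have lengths $\ell_s^\pm$, subject to
\begin{align*}
\ell_1^+ - \ell_1^- = \ell_2^+ - \ell_2^- = \ell_3^+ - \ell_3^-,
\end{align*}
and the other three lengths are free.
By Lemma~\ref{lem:tau_d}, $\Spec\bC[P_{\tau_3}]$ is the product of $\bA^5$ with the variety of $2\times3$ matrices of rank at most $1$.
This has dimension $9$, as does the space of plane cubics.
So the smooth chart at $p_3$ is \'etale, which gives the local model displayed in the introduction.
\tri
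\end{example}

\section{Types of bounded genus and bounded target rank}
\label{s:bounded}

In this section, we will determine how large the genus and the target rank have to be.
For $N\geq\rho\geq3$, denote by $P_{\rho,N} \subset \bZ^\rho$ the toric monoid whose cone is generated by the vectors $(1,t,\ldots,t^{\rho-1})$, $t=1,\ldots,N$.
Each of these vectors spans a ray, as we see from the linear form given by the coefficients of $(t-t_0)^2$.
Any $\rho$ of them are linearly independent.

\begin{proof}[Proof of Thm.~\ref{thm:classification}]
If $\rho\leq\max\{n,2\}$, then (1) holds by Lemma~\ref{lem:genus_zero}.
If $n\geq2$ and $g=\infty$, then it holds by Thm.~\ref{thm:rank_two}.
Now suppose that (2) fails, so that $\rho>\max\{n,2\}$ and either $g<\infty$ or $n=1$.
For large $N$, the monoid $P_{\rho,N}$ is excluded by Lemma~\ref{lem:genus_bound} in the first case, and by Lemma~\ref{lem:rank_one} in the second.
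\end{proof}

\subsection{Construction of types of genus zero}

The fact that every monoid of rank $2$ arises in target rank $1$ is due to \cite{cns}.
We include a construction in order to keep track of the genus.

\begin{lemma}
\label{lem:genus_zero}
Let $P$ be a toric monoid of rank $\rho \leq \max\{n,2\}$, where $n\geq1$.
Then $P \simeq P_\tau$ for a representable type $\tau$ of map to $\bR^n_+$ of genus $0$.
\end{lemma}

\begin{proof}
For $\rho\leq1$, take a single vertex with $\#I(v)=\rho$.
It remains to treat the cases $(\rho,n) = (2,1)$ and $\rho = n \geq 2$.

\medskip
\noindent
{\bf Step 1:}
{\it We treat the case $(\rho,n) = (2,1)$.}

\medskip
\noindent
Let $p,q$ be the primitive generators of the rays.
Choose an interior element $r \in P$ such that $p,q,r$ span $P$: complete $p$ to a basis of $P^\gp$, and add a large multiple of $p+q$ to the second vector.
Write $cr = ap+bq$ with $a,b,c \in \bZ_{>0}$.
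Take a path with positions $0$, $ap$, $ap+bq$, $0$, whose edges have slopes $a,b,-c$ and lengths $p,q,r$.
A point of $V_\tau$ is determined by the two middle positions, so Lemma~\ref{lem:recognition} applies.

\medskip
\noindent
{\bf Step 2:}
{\it Suppose $\rho\geq2$, and let $G \subset P\setminus\{0\}$ span $P$.
There are linearly independent $b_1,\ldots,b_\rho \in P$ with the following property.
Every $q \in G$ is the first member of a linearly independent tuple $q_1,\ldots,q_\rho \in P$ such that $b_i = \sum_j m^q_{ij}q_j$ with $m^q_{ij} \in \bZ_{\geq0}$.}

\medskip
\noindent
Choose a rational interior point $c$ of $P_\bR$ that is not proportional to any element of $G$.
Given $q \in G$, choose a rational $\eps>0$ such that $c' \coloneqq c-\eps q$ is still interior.
Choose a rational hyperplane containing $c'$ but not $q$.
It has a rational basis whose average is $c'$, and whose members are close enough to $c'$ to lie in $P_\bR$.
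Rescale these vectors to get $q_2,\ldots,q_\rho \in P$.
Then $c$ is an interior point of the simplicial cone $K_q$ generated by $q_1 \coloneqq q$ and $q_2,\ldots,q_\rho$.

The intersection of the cones $K_q$ is thus a neighborhood of $c$, so it contains linearly independent rational vectors $b_1,\ldots,b_\rho$.
Multiplying them by a positive integer clears the denominators of all the $m^q_{ij}$.

\medskip
\noindent
{\bf Step 3:}
{\it We treat the case $\rho = n\geq2$.}

\medskip
\noindent
Start with a vertex $v$ at position $(b_1,\ldots,b_\rho) \in P^\rho$.
For each $q \in G$, attach a path $v = v_{q,0}, v_{q,1},\ldots,v_{q,\rho}$ with positions
\begin{align*}
f(v_{q,s})_i \coloneqq \sum_{j>s} m^q_{ij}q_j.
\end{align*}
Give the $s$-th edge of this path length $q_s$ and slope $-(m^q_{1s},\ldots,m^q_{\rho s})$.
This is a $P$-valued map whose graph is a tree and whose labels span $P$.

The vertex $v_{q,\rho}$ lies at the origin.
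Hence at any point of $V_\tau$, the matrix $(m^q_{ij})$ sends the vector of lengths along the $q$-th path to $f(v)$.
This matrix is invertible, so a point of $V_\tau$ is determined by $f(v) \in \bR^\rho$.
Lemma~\ref{lem:recognition} now applies.
\end{proof}

\subsection{Monoids with many rays require large genus}

The two sides of a separating vertex interact only through the position of that vertex.
The same principle underlies the cut-set bound for linear codes on graphs (see \cite{forney}).
We apply it after cutting open the cycles of $\Gamma$.

\begin{lemma}
\label{lem:genus_bound}
Let $\tau$ be a type of map to an orthant of any dimension, of genus at most $g$ and with $\#I(v)\leq n$ for every vertex.
Suppose that $P_\tau$ has rank $\rho>n$ and has $N$ rays, any $\rho$ of which are linearly independent.
Then
\begin{align*}
N \;\leq\; 3\rho-2+\frac{(2\rho-1)\,n}{\rho-n}\;g.
\end{align*}
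\end{lemma}

\begin{proof}
By Lemma~\ref{lem:representable}, we may assume that $\tau$ is representable.
Then $\sigma_\tau$ has nonempty interior in $V_\tau$, so $V_\tau^* = P_\tau^\gp\otimes\bR$ has dimension $\rho$.
The coordinates generate the cone dual to $\sigma_\tau$.
Therefore every ray of $P_\tau$ is spanned by a coordinate.

\medskip
\noindent
{\bf Step 1:}
{\it We replace $\Gamma$ by a tree $\Theta$.}

\medskip
\noindent
Choose a spanning tree of $\Gamma$.
For each of the at most $g$ remaining edges, detach one end from its vertex $v$, and attach it to a new vertex $\wt v$ with $I(\wt v) \coloneqq I(v)$.
This gives a type $\wt\tau$ whose graph $\Theta$ is a tree.
The subspace $V_\tau \subset V_{\wt\tau}$ is cut out by the conditions $f(\wt v)=f(v)$, so
\begin{align}
\label{eq:upper}
\dim V_{\wt\tau} \leq \rho+gn.
\end{align}
For a subtree $S \subset \Theta$, let $A(S) \subset V_{\wt\tau}^*$ be the span of the coordinates of its vertices and edges.

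\medskip
\noindent
{\bf Step 2:}
{\it If two subtrees $S_1,S_2$ meet in a single vertex $v$, then $\dim\bigl(A(S_1)\cap A(S_2)\bigr) \leq n$.}

\medskip
\noindent
Write $\Theta$ as a union of subtrees $\Theta_1 \supset S_1$ and $\Theta_2 \supset S_2$ that meet only in $v$.
Suppose that $x \in V_{\wt\tau}$ has $f(v)=0$.
Let $x_i$ agree with $x$ on $\Theta_i$ and vanish on the other subtree.
Then $x_1$ and $x_2$ satisfy \eqref{eq:edge}, and $x = x_1+x_2$.
Every element of $A(S_1)$ vanishes on $x_2$, and every element of $A(S_2)$ vanishes on $x_1$.
So an element of the intersection vanishes wherever $f(v)$ does.
It is therefore a linear combination of the at most $n$ coordinates of $v$.

\medskip
\noindent
{\bf Step 3:}
{\it We cut $\Theta$ into pieces.}

\medskip
\noindent
Call a subtree $S$ \emph{full} if the restriction $A(S) \to V_\tau^*$ is surjective.
Say that $S$ \emph{sees} a ray of $P_\tau$ if one of the coordinates of $S$ restricts to a generator of that ray.
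By hypothesis, a subtree that is not full sees at most $\rho-1$ rays.
The tree $\Theta$ is full, and a single vertex is not, because $n<\rho$.

Choose a root of $\Theta^0 \coloneqq \Theta$.
Suppose that we have constructed a full subtree $\Theta^{j-1}$ containing the root.
Among the vertices that form a full subtree together with their descendants in $\Theta^{j-1}$, let $v$ be one farthest from the root.
A \emph{branch} at $v$ consists of $v$, an edge from $v$ to a child, and that child together with its descendants in $\Theta^{j-1}$.
Let $S_j$ be a full union of branches at $v$ that is minimal with this property.

Deleting one edge at $v$ separates $S_j$ into two subtrees.
The one containing $v$ is not full, by the minimality of $S_j$, and the other is not full, by the choice of $v$.
The deleted edge carries one coordinate.
Hence $S_j$ sees at most $2\rho-1$ rays.

Obtain $\Theta^j$ from $\Theta^{j-1}$ by removing all of $S_j$ except for $v$.
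Each round removes at least one edge, so after some number $r\geq1$ of rounds we reach a subtree $\Theta^r$ that is not full.
Since $\Theta = S_1\cup\cdots\cup S_r\cup\Theta^r$ sees every ray, we get
\begin{align}
\label{eq:rays}
N \leq r(2\rho-1)+\rho-1.
\end{align}

\medskip
\noindent
{\bf Step 4:}
{\it We bound $r$.}

\medskip
\noindent
A full subtree $S$ has $\dim A(S) \geq \rho$.
Applying Step 2 to $S_j$ and $\Theta^j$, we find
\begin{align*}
\dim A(\Theta^{j-1}) \geq \dim A(\Theta^j)+\rho-n.
\end{align*}
The subtree $\Theta^{r-1}$ is full, so $\dim V_{\wt\tau} = \dim A(\Theta) \geq \rho+(r-1)(\rho-n)$.
By \eqref{eq:upper}, this gives $r \leq 1+gn/(\rho-n)$.
Substituting into \eqref{eq:rays} proves the lemma.
\end{proof}

\begin{example}
Let $P$ be the cone over a $k$-gon, with any lattice, and take $\rho=3$ and $n=2$.
By Lemma~\ref{lem:genus_bound} and Thm.~\ref{thm:rank_two}, the least genus $g$ of a type of map to $\bR^2_+$ with monoid $P$ satisfies
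\begin{align*}
\frac{k-7}{10} \;\leq\; g \;\leq\; 6k.
\end{align*}
A logarithmic map to a simple normal crossings surface pair has a type in the orthant indexed by the components of $D$, with $\#I(v)\leq2$.
So the lower bound also applies to every such surface, and in particular Thm.~\ref{thm:plane} has no analogue in bounded genus.
\tri
\end{example}

\subsection{Monoids of target rank one have few rays}

The next lemma refines the counting argument behind \cite[Thm.\ D]{cns}.
For $\rho=3$ it allows at most four rays, so it excludes the cone over a $k$-gon for all $k\geq5$.

\begin{lemma}
\label{lem:rank_one}
Let $\tau$ be a type in which all the sets $I(v)$ and $I(e)$ have at most one element.
If $P_\tau$ has rank $\rho$, then it has at most $(\rho+1)^2/4$ rays.
\end{lemma}

\begin{proof}
As in the previous proof, we may assume that $\tau$ is representable, so that $\dim V_\tau=\rho$ and every ray is spanned by a coordinate.
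Let $y(v)$ be the unique coordinate of $v$, or $0$ if $I(v)=\emptyset$.
An edge of nonzero slope from $v$ to $v'$ imposes no condition on the positions, and its length is a multiple of $y(v')-y(v)$.
An edge of slope zero imposes $y(v)=y(v')$, and its length is unconstrained.
So the distinct nonzero forms $y(v)$, together with the lengths of the edges of slope zero, form a basis $y_1,\ldots,y_\rho$ of $V_\tau^*$.
With $y_0 \coloneqq 0$, every coordinate is a multiple of some $y_i-y_j$.

Form the graph on $\{0,\ldots,\rho\}$ in which $i$ and $j$ are adjacent when $y_i-y_j$ or $y_j-y_i$ spans a ray.
By strict convexity, its edges are in bijection with the rays.
Three distinct extremal rays of a strictly convex cone are linearly independent, so this graph contains no triangle.
By Mantel's theorem, it has at most $(\rho+1)^2/4$ edges.
\end{proof}

\begin{corollary}
Let $(X|D)$ be a simple normal crossings pair.
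Every toric monoid is the characteristic monoid of $\Log(\cA_{X|D})$ at some point if and only if $D$ is singular.
\end{corollary}

\begin{proof}
If $D$ is singular, then a stratum of codimension $2$ gives an open substack $\cA^2 \subset \cA_{X|D}$.
Hence $\Log(\cA^2)$ is open in $\Log(\cA_{X|D})$, and Thm.~\ref{thm:rank_two} applies.
If $D$ is smooth, then no two of its components meet, so every type satisfies the hypothesis of Lemma~\ref{lem:rank_one}.
The monoid of Example~\ref{ex:pentagon} then does not occur.
\end{proof}

\end{document}
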